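\documentclass{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\card}[1]{\lVert #1\rVert}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\amin}{\alpha_{\min}}

\title{A Short Proof of the CCDV and Bribery Dichotomy\\ for Pure Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hemaspaandra and Schnoor classified all pure scoring rules by the complexity of
bribery and of constructive control by deleting voters (CCDV). Both problems
are in P for 1-approval, 2-approval, 3-veto, $(2,1,\dots,1,0)$, and the rules
$(0,\dots,0,-\beta,-\alpha)$, and both are NP-complete for every other rule.

We give a short proof of the full theorem. Two reductions from
three-dimensional matching replace the nineteen hardness arguments of the
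original, and two algorithms cover the easy rules. Each of the four treats CCDV
and bribery together. No earlier result about elections is assumed, not even
the dichotomy for control by adding voters.
\end{abstract}

\section*{Introduction}

Under a scoring rule, each voter ranks the candidates, each position in a
ranking is worth a given number of points, and the highest total wins. The rule
is \emph{pure} \citep{BD10} if the list of point values for $m+1$ candidates
extends the list for $m$ candidates by one entry. Plurality, veto, and Borda
are examples. For a computational problem about elections, one would like to
know exactly which pure scoring rules make it hard.

Such dichotomy theorems were proved for the possible winner problem by
\citet{BD10} and \citet{BR12}, and for constructive control by adding voters
(CCAV) by \citet{HHS14}. For control by deleting voters \citep{BTT92} and for
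bribery \citep{FHH09}, \citet{Lin11} settled $k$-approval and $k$-veto, and
\citet{HS16} settled all pure scoring rules. Theirs is the only proof of this
theorem that we know of. It uses the CCAV dichotomy, the inner workings of
several CCAV reductions, and Lin's results. It then gives nine hardness
arguments for CCDV and ten for bribery. Much of the effort goes into
\emph{setup votes}, which give the candidates the right scores and must be
useless to delete or bribe.

In this paper, a single inequality protects the setup votes in both problems.
We give weights to the candidates so that the budget is just large enough to
cancel the rivals' weighted lead over the preferred candidate. Then only votes
that contribute the maximum to this lead can be touched. Two constructions make
the inequality applicable to every hard rule.
\begin{itemize}
\item If all but boundedly many coefficients are equal, we encode matchings
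using either three of the exceptional coefficients or two of different
magnitude. The rules for which neither is available are precisely the easy
ones.
\item For every other rule, we show that \emph{any} vote can be canceled by
protected votes. The setup votes are then given by a one-line formula.
\end{itemize}

Several ingredients come from earlier work. From \citet{HS16} we take the use of
blocking and dummy candidates and of tight budgets, the idea of passing points
along a chain of auxiliary candidates, and the pigeonhole choice of a block of
nearly equal coefficients. Our algorithm for $(0,\dots,0,-\beta,-\alpha)$ is
theirs, with a shorter analysis. Producing a tie by rotating a vote is the
circular block of \citet{BD10}, and auxiliary candidates for the triples of a
matching instance appear in \citet{HHS14}. Our other algorithm merges the
matching approach of \citet{Lin11} with the flow approach of \citet{HHS14} and
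\citet{HS16}.

Section~\ref{s:prelim} fixes notation and lists the classical results we use,
and Section~\ref{s:dichotomy} states the theorem. The algorithms are in
Section~\ref{s:easy} and the reductions in Section~\ref{s:hard}.
Section~\ref{s:proof} puts the pieces together, and Section~\ref{s:open}
mentions two questions.

\section{Preliminaries}\label{s:prelim}

An \emph{election} is a set $C$ of $m$ candidates with a list $V$ of
\emph{votes}, each a linear order on $C$. Under a \emph{scoring vector}
$\alpha_1\ge\dots\ge\alpha_m$, a vote $v$ gives $s_v(c)=\alpha_i$ points to the
candidate $c$ in its $i$th position. We write $s_V=\sum_{v\in V}s_v$. The
\emph{winners} are the candidates $c$ whose \emph{score} $s_V(c)$ is maximal.

A \emph{generator} $f$ assigns to each $m$ a rational scoring vector
$f(m)=(\alpha^m_1,\dots,\alpha^m_m)$. We omit the superscript when $m$ is
clear. We call $f$ \emph{polynomial-time uniform} if $f(m)$ is computable in
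time polynomial in $m$, and \emph{pure} if $f(m+1)$ always arises from $f(m)$ by
inserting one coefficient. Adding a constant to all coefficients, or
multiplying them by a positive constant, does not change the winners. Two
generators are \emph{ultimately equivalent} if their vectors are related by
these operations for all but finitely many $m$.

Both of our problems take as input an election, a \emph{preferred candidate}
$p$, and a \emph{budget} $k$. Throughout the paper,
\[
h=0\ \text{ for $f$-CCDV},\qquad h=1\ \text{ for $f$-bribery}.
\]
An \emph{action} removes some number $j\le k$ of votes and inserts $hj$
arbitrary votes. It is \emph{successful} if $p$ is a winner afterwards, and the
question is whether a successful action exists. For polynomial-time uniform $f$
both problems are in NP. For bounded $m$ they are in P, since we can try all
ways of choosing how many votes of each of the $m!$ types are removed and
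inserted. So we may replace $f$ by any ultimately equivalent generator.

We use the following classical results.

\paragraph{Three-dimensional matching (3DM).}
We are given disjoint sets $X,Y,Z$ of $n$ \emph{elements} each and a list $M$ of
triples from $X\times Y\times Z$. We ask for a \emph{perfect matching}, that is,
$n$ triples of $M$ that contain each element exactly once. This is NP-complete
even if no element is in more than three triples \citep[problem SP1]{GJ79}. We
may assume that every element is in some triple, and we list each triple twice.
Thus $\card M\ge2n$ and every element is in at most six triples. By adding
disjoint triples on new elements, we may also assume that $n$ exceeds any given
constant.

\paragraph{General matching \citep{EJ70}.}
Let $A$ be an integer matrix in which the absolute values in each column sum to
at most $2$, and let $b,u$ be integer vectors. In polynomial time one can
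optimize a linear function over the integer vectors $x$ with $Ax=b$ and
$0\le x\le u$, or find that there are none; see also
\citet[Chapter~36]{Sch03}. By adding slack variables, we may also allow
inequalities as rows.

\paragraph{Edge coloring \citep{Kon16}.}
The edges of a bipartite multigraph of maximum degree at most $j$ can be
partitioned into $j$ matchings.

\paragraph{Sums of integers.}
Let $N$ be a fixed finite collection of nonzero integers with greatest common
divisor $1$, and consider sums of members of $N$, with repetition. If both signs
occur in $N$, every integer $z$ is such a sum. If only one sign occurs, every
integer $z$ of that sign with $|z|$ large enough is such a sum. In both cases a
representation with $O(|z|)$ terms can be found in time polynomial in $|z|$.

\section{CCDV and Bribery Dichotomy}\label{s:dichotomy}

The rest of the paper proves the following result.

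\begin{theorem}[\citealp{HS16}]\label{t:main}
For a pure, polynomial-time uniform generator $f$, both $f$-CCDV and $f$-bribery
are in P when $f$ is ultimately equivalent to
\begin{enumerate}
\item $3$-veto, $(0,\dots,0,-1,-1,-1)$,
\item $1$-approval, $(1,0,\dots,0)$,
\item $2$-approval, $(1,1,0,\dots,0)$,
\item $(0,\dots,0,-\beta,-\alpha)$ for some $\alpha\ge\beta\ge0$, or
\item $(1,0,\dots,0,-1)$, which is equivalent to $(2,1,\dots,1,0)$.
\end{enumerate}
For every other such $f$, both problems are NP-complete.
\end{theorem}

\section{Polynomial-Time Cases}\label{s:easy}

In this section all inserted votes rank $p$ first, which is no restriction. To
describe them, it is enough to count how often each candidate takes each
position.

\begin{lemma}\label{l:insert}
Let $I\subseteq\{2,\dots,m\}$. For $c\ne p$ and $i\in I$, let $y_{c,i}\ge0$ be
integers with $\sum_c y_{c,i}=j$ for all $i$ and $\sum_i y_{c,i}\le j$ for all
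$c$. Then there are $j$ votes with $p$ first in which each $c$ takes each
position $i\in I$ exactly $y_{c,i}$ times.
\end{lemma}

\begin{proof}
Join $c$ to $i$ by $y_{c,i}$ parallel edges and partition the edges into $j$
matchings. Each $i\in I$ has degree $j$, so each matching fills all positions in
$I$. Complete each matching to a vote with $p$ first.
\end{proof}

\begin{theorem}\label{t:matching}
CCDV and bribery are in P for $1$-approval, $2$-approval, $1$-veto, $3$-veto,
and $(1,0,\dots,0,-1)$.
\end{theorem}

\begin{proof}
We write the veto rules with coefficients $0$ and $-1$. We accept if $p$ already
wins. Otherwise we try each number $j$ of removed votes with
$1\le j\le\min(k,\card V)$. Under all five rules,
\[
s_v(p)<s_{v'}(p)\quad\text{implies}\quad
s_v(c)-s_v(p)\ge s_{v'}(c)-s_{v'}(p)\ \text{ for all }c,
\]
so removing $v$ is at least as good as removing $v'$. Let $\pi$ be the $j$th
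smallest of the values $s_v(p)$. We may therefore remove all votes with
$s_v(p)<\pi$, and it remains to choose a known number $j'$ of votes from the
list $W$ of votes with $s_v(p)=\pi$. If $\pi=\alpha_1$, any choice makes $p$ win.
So let $\pi<\alpha_1$.

The final score $\theta$ of $p$ does not depend on the choice. Let $s(c)$ be the
current score of $c$. Let $q$ be the number of nonzero coefficients among
$\alpha_2,\dots,\alpha_m$; they all have the same value $\sigma\in\{1,-1\}$. Let
$x_v\in\{0,1\}$ indicate that $v\in W$ is removed, and let
$y_c\in\{0,\dots,hj\}$ count the inserted votes that give $\sigma$ points to
$c\ne p$. By Lemma~\ref{l:insert}, we must decide whether the system
\begin{equation}\label{e:ip}
\sum_{c\ne p}y_c=qhj,\qquad
s(c)-\sum_{v\in W}s_v(c)x_v+\sigma y_c\le\theta\quad(c\ne p)
\end{equation}
has a solution with $\sum_v x_v=j'$. A vote in $W$ gives nonzero points to at
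most two candidates other than $p$. So \eqref{e:ip} is a general matching
problem, and we can compute the minimum and the maximum of $\sum_v x_v$ over its
solutions, if there are any.

For the veto rules, lowering an $x_v$ preserves \eqref{e:ip}, so we accept if
the maximum is at least $j'$. For the other rules we accept if the minimum is at
most $j'$. For the approval rules, and for $(1,0,\dots,0,-1)$ with $\pi=-1$,
this is correct because raising an $x_v$ preserves \eqref{e:ip}.

This leaves $(1,0,\dots,0,-1)$ with $\pi=0$. Take a solution with
$\sum_v x_v<j'$. If $h=0$, it already describes a successful action. If $h=1$,
then $\theta\ge1$. Let $H$ be the nonempty set of candidates ranked last by the
kept votes of $W$. All other kept or inserted votes rank $p$ first, so no kept
or inserted vote gives $H$ a positive total. Hence some $c\in H$ has score at
most $0$, and removing one more vote of $W$ that ranks $c$ last preserves
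\eqref{e:ip}. We repeat this until $\sum_v x_v=j'$.
\end{proof}

\begin{theorem}\label{t:dp}
CCDV and bribery are in P for $(0,\dots,0,-\beta,-\alpha)$ with
$\alpha\ge\beta\ge0$.
\end{theorem}

\begin{proof}
If $\beta=0$, the rule is $1$-veto or makes everyone a winner. So after scaling,
$\alpha\ge\beta\ge1$ are integers. Split $V$ into $V_1$, $V_2$, and $V_3$
according to whether $p$ is last, next to last, or elsewhere. If
$\card{V_1}+\card{V_2}\le k$, we succeed by removing $V_1\cup V_2$, so assume
otherwise.

Consider a successful action that removes as few votes of $V_3$ as possible, say
$\ell$. We claim that $\ell<\alpha^2$. Suppose not, and let $K$ be the list of
kept votes of $V_1\cup V_2$. Then $\card K>\ell\ge\alpha^2$. It suffices to find
between $1$ and $\alpha$ votes in $K$ whose additional removal leaves $p$ a
winner. Indeed, we can then restore equally many votes of $V_3$, which never
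hurts $p$, and so decrease $\ell$.

If $K$ contains a vote of $V_1$, that vote will do. Otherwise $p$ has score
$-\beta\card K$. Let $r$ be the number of candidates that are last in some vote
of $K$.
\begin{itemize}
\item If $r\beta\ge\alpha$, remove $\lceil\alpha/\beta\rceil$ votes of $K$ with
distinct last candidates. Then $p$ gains at least $\alpha$ points and everyone
else at most $\alpha$.
\item If $r\beta\le\alpha-1$, the candidate that is last most often in $K$ has
score at most
\[
-\alpha\card K/r\le-\beta\card K-\card K/r\le-\beta\card K-\alpha.
\]
So we can remove a vote of $K$ that ranks this candidate last.
\end{itemize}
This proves the claim.

We now try all sets of fewer than $\alpha^2$ removed votes of $V_3$, and all
numbers $k_1,k_2$ of removed votes of $V_1,V_2$, such that the total number $j$
is at most $k$. This fixes the final score $\theta$ of $p$. Let $s(c)$ be the
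score of $c$ once the chosen votes of $V_3$ are gone. For each $c\ne p$ we must
choose the numbers $x_c,x'_c$ of removed votes $\cdots>c>p$ and $\cdots>p>c$,
within the available supply, and the numbers $y_c,y'_c$ of inserted votes with
$c$ next to last and last. By Lemma~\ref{l:insert}, the choice yields a
successful action exactly if
\[
y_c+y'_c\le hj\quad\text{and}\quad
s(c)+\beta(x_c-y_c)+\alpha(x'_c-y'_c)\le\theta
\]
for each $c\ne p$, and $\sum_c(x_c,x'_c,y_c,y'_c)=(k_1,k_2,hj,hj)$. Only the last
condition links different candidates. So we go through the candidates one by
one and record which of the at most $(\card V+1)^4$ partial sums are attainable.
\end{proof}

\section{Hardness}\label{s:hard}

\subsection{Hardness approach}

Fix a scoring vector. Given weights $w(c)\ge0$ for the candidates $c\ne p$, put
$w(p)=-\sum_{c\ne p}w(c)$. The \emph{potential} of a vote $v$ is
\[
\Phi(v)=\sum_{c\in C}w(c)s_v(c)=\sum_{c\ne p}w(c)\bigl(s_v(c)-s_v(p)\bigr),
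\]
and the potential $\Phi(V)$ of a list is the sum over its votes. Since the
weights sum to $0$, shifting all scores by a constant does not affect $\Phi(V)$.
Let $\mu$ be the minimum potential over all $m!$ possible votes. Ranking $p$
first shows that $\mu\le0$. By the rearrangement inequality, $\Phi(v)=\mu$
exactly if no candidate gets more points from $v$ than a candidate of strictly
smaller weight.

\begin{lemma}\label{l:tight}
Let $\Lambda>0$. Suppose that $\Phi(v)\le\Lambda$ for all $v\in V$ and that
$\Phi(V)=k(\Lambda-h\mu)$. Then every successful action removes exactly $k$
votes, all of potential $\Lambda$, inserts only votes of potential $\mu$, and
leaves every candidate of positive weight tied with $p$.
\end{lemma}

\begin{proof}
After $j\le k$ removals and $hj$ insertions, the potential is at least
$(k-j)(\Lambda-h\mu)\ge0$. If $p$ wins, the potential is a nonnegative
combination of score differences that are at most $0$. So all these inequalities
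are equalities.
\end{proof}

In both reductions, the matching instance is encoded in \emph{main votes} of
potential $\Lambda$, and all setup votes have smaller potential.

\subsection{Hardness: ``few coefficients''}\label{s:few}

Call $f$ \emph{sparse} if there is a fixed finite multiset $N$ of nonzero
integers such that, for all large $m$, the vector $f(m)$ consists of $N$ and
zeros.

\begin{theorem}\label{t:few}
If $f$ is sparse and not ultimately equivalent to a generator listed in
Theorem~\ref{t:main}, then $f$-CCDV and $f$-bribery are NP-hard.
\end{theorem}

Fix such an $f$, scaled so that $N$ has greatest common divisor $1$. Let
$\amax\ge0\ge\amin$ be the first and last coefficients of $f(m)$ for large $m$.
We begin by choosing the number $\pi$ of points that $p$ will get from a main
vote.
\begin{itemize}
\item If $\amax>0$, let $\pi=0$ and call all members of $N$ \emph{free}.
\item If $\amax=0$, then $\card N\ge3$, since case~4 of Theorem~\ref{t:main} is
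excluded. Let $\pi$ be the second member of $N$ in nondecreasing order, and call
the other members \emph{free}.
\end{itemize}
Then \emph{there are at least three free coefficients, or exactly two with
different absolute values}. Indeed, the only other possibilities are cases~2, 3,
and~5 of Theorem~\ref{t:main} when $\amax>0$, and case~1 when $\amax=0$.

A \emph{pattern} on a set $R$ is a vector in $\mathbb Z^R$ whose nonzero entries
form a submultiset of the free coefficients. We first encode 3DM by patterns and
then turn the patterns into votes.

\begin{lemma}\label{l:encode}
There are integers $\lambda$ and $\omega$, depending only on $f$, such that from
a 3DM instance $M$ we can compute in polynomial time a set $R$, a list $D$ of
patterns on $R$, a target $t\in\mathbb Z^R$, a number $k$, and weights
$w\colon R\to\{1,\dots,\omega\}$ with the following properties.
\begin{enumerate}
\item $M$ has a perfect matching if and only if some $k$ members of $D$ sum to
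$t$.
\item $w\cdot d=\lambda$ for all $d\in D$, and $w\cdot t=k\lambda$.
\item If $\amax>0$, then $\lambda>\amax+\max\{0,\omega(\amax+\amin)\}$.
\item $\card R\ge n$ and $1\le k\le\card D-n$. The entries of $t$ and of
$\sum_{d\in D}d$ are bounded in absolute value by a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In place of property~3 it is enough to obtain
\begin{equation}\label{e:weak}
\lambda>\max\{0,\omega(\amax+\amin)\}\qquad\text{if }\amax>0,
\end{equation}
because we can afterwards multiply $w$, $\lambda$, and $\omega$ by $\amax+1$.

\emph{At least three free coefficients.}
Let $a_1\ge a_2\ge a_3$ be the largest three. Let $R=X\cup Y\cup Z$ and $k=n$.
The pattern of a triple $(x,y,z)\in M$ gives $a_1,a_2,a_3$ to $x,y,z$, and $t$
equals $a_1,a_2,a_3$ on $X,Y,Z$, respectively. Give weight $\omega$ to $X$ and
weight $1$ to $Y\cup Z$, so that $\lambda=\omega a_1+a_2+a_3$. Properties~1, 2,
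and~4 are immediate. If $\amax>0$, then $a_1=\amax$, and \eqref{e:weak} asks for
$\lambda>0$ and $a_2+a_3>\omega\amin$. Both hold for large $\omega$, since
either $\amin<0$ or $a_2,a_3>0$.

\emph{Exactly two free coefficients $a>b$, with $|a|\ne|b|$.}
Let $r,r'$ be the coprime positive integers with $r|a|=r'|b|$. Then $r+r'\ge3$.
Add $r+r'-3$ disjoint copies of $Z$, and extend each triple $(x,y,z)$ by the
copies of $z$. This turns $M$ into an equivalent matching instance with classes
$X_1,\dots,X_{r+r'}$ and tuples $e=(e_1,\dots,e_{r+r'})$.

Let $R$ have one member for each element and one for each tuple in the list $M$.
Write $[c,c']$ for the pattern that gives $a$ to $c$ and $b$ to $c'$. Each tuple
$e$ contributes to $D$ the patterns
\[
[e,e_1],\dots,[e,e_r]\qquad\text{and}\qquad[e_{r+1},e],\dots,[e_{r+r'},e].
\]
The following table defines $t$, as well as two ways, \emph{on} and \emph{off},
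to select from the patterns of a tuple. Here $\deg x$ is the number of tuples
that contain $x$.
\begin{center}
\begin{tabular}{l|cc}
 & $ab<0$ & $ab>0$\\ \hline
$t(e)$ for a tuple $e$ & $0$ & $ra$\\
$t(x)$ for $x\in X_i$, $i\le r$ & $b$ & $b$\\
$t(x)$ for $x\in X_i$, $i>r$ & $a$ & $(\deg x-1)a$\\
on & all patterns & the first $r$\\
off & no patterns & the last $r'$
\end{tabular}
\end{center}
Selecting $j$ of the first $r$ and $j'$ of the last $r'$ patterns of $e$ gives
$e$ the value $ja+j'b$. This equals $t(e)$ exactly if $jr'=j'r$ (when $ab<0$) or
$(r-j)r'=j'r$ (when $ab>0$). Since $r$ and $r'$ are coprime, $e$ meets its target
exactly if it is on or off. If all tuples are on or off, an element meets its
target exactly if it lies in precisely one tuple that is on.

Let $k$ be the number of patterns selected when some $n$ tuples are on and the
others are off. Then property~1 holds. So does property~4, because each of the
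$\card M-n\ge n$ tuples that are off has an unselected pattern. Moreover, the sum
of such a selection, whether or not it is a matching, agrees with $t$ on the
tuples and has the same total as $t$ on each class. Our weights will be constant
on each class, so $w\cdot t=k\lambda$ follows once $w\cdot d=\lambda$ for all
$d\in D$.

If $ab>0$, let all weights be $\omega=1$, so that $\lambda=a+b$. If also
$\amax>0$, then $\amax=a$, $\amin=0$, and $b>0$, which gives \eqref{e:weak}.

If $ab<0$, then $\amax=a$ and $\amin=b$. Give weight $1$ to the first $r$
classes, weight $1+a|b|$ to the tuples, and weight $\omega=1+a|b|+b^2$ to the
other classes. Both kinds of pattern have the weighted sum
\[
\lambda=a(1+a|b|)+b=a\omega+b(1+a|b|).
\]
The first expression is positive and the second exceeds $\omega(a+b)$, which
gives \eqref{e:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:few}]
Given $M$, apply Lemma~\ref{l:encode}. The budget is $k$. The candidates are $p$,
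the members of $R$ with their weights, and
\begin{itemize}
\item $\omega$ \emph{helpers}, of weights $1,\dots,\omega$;
\item $k$ groups of \emph{blockers} of weight $\omega+1$, each group having one
member per negative coefficient;
\item \emph{dummies}, of weight $0$.
\end{itemize}
We specify a vote by placing a few candidates. The remaining positions with
nonzero coefficients are filled with new dummies, and everyone else gets $0$
points. Since $N$ does not depend on $m$, creating dummies does not disturb the
votes specified earlier.

For each $d\in D$ there is a main vote that gives $d(c)$ points to each $c\in R$
and $\pi$ points to $p$. For $1\le i\le k$, let $u_i$ be a vote with $p$ first
and the $i$th group of blockers in the negative positions. The $u_i$ do not
belong to the election; they are the votes that a briber is meant to insert.
Extend $t$ by $t(p)=k\pi$ and by $0$ on helpers and blockers, and put
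\[
\theta=(n+hk)\amax+(\card D-k)\pi .
\]
Then $\theta\ge n\amax$ if $\amax>0$, and $\theta\le-n$ if $\amax=0$.

\emph{Setup votes.}
We add votes so that the resulting list $V$ satisfies
\begin{equation}\label{e:scores}
s_V(c)=\theta+t(c)-h\sum_{i=1}^k s_{u_i}(c)\qquad\text{for every non-dummy }c.
\end{equation}
First add $n$ votes with $p$ first. This settles \eqref{e:scores} for $p$, who
gets $0$ points from all further votes. To add a coefficient $\gamma\in N$ to the
score of a non-dummy $c\ne p$, use a vote that gives $\gamma$ points to $c$. If
$\gamma>0$, this vote also ranks last the helper of weight $w(c)-1$, or a new
dummy if $w(c)=1$.

We treat the non-dummies $c\ne p$ in order of decreasing weight, so a score that
has been set never changes again. When we reach $c$, the amount it is missing is
a sum of members of $N$. If $N$ contains both signs, this is true of every
integer. Otherwise the votes for other candidates have not affected $c$, so by
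property~4 the amount is $\theta+O(1)$, which has the sign of the members of $N$
and is large for large $n$. Each blocker and each member of $R$ needs
$O(|\theta|)$ votes. Each helper needs a number of votes linear in $|\theta|$
plus the number of votes so far. As there are only $\omega$ helpers, the total is
polynomial.

If $\amax>0$, each dummy gets nonzero points from at most one vote, counting the
$u_i$, so its score is at most $\amax\le\theta$. If $\amax=0$, we add for each
dummy $|\theta|$ setup votes in which it and other existing dummies fill the
negative positions. In both cases no dummy exceeds $\theta$ after removing main
votes and inserting votes $u_i$.

\emph{Potentials.}
Each main vote has potential $\Lambda=\lambda+w(p)\pi$. If $\amax>0$, then
$\Lambda=\lambda>0$. Otherwise $\Lambda\ge\lambda+\card R>0$ for large $n$. A
setup vote that adds $\gamma>0$ to $c\ne p$ has potential at most
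\[
w(c)\amax+(w(c)-1)\amin=\amax+(w(c)-1)(\amax+\amin),
\]
which is less than $\lambda=\Lambda$ by property~3, as $0\le w(c)-1\le\omega$.
All other setup votes have potential at most $0$.

Each $u_i$ has potential $\mu$. Conversely, a vote of potential $\mu$ gives
$\amax$ points to $p$, the unique lightest candidate, and $0$ points to each
$c\in R$. To see the latter, note that there are at least as many dummies as
positive positions, and at least as many blockers as negative positions. So
positive points for $c$ would leave a dummy with fewer points than $c$, and
negative points would leave a blocker with more. Finally, \eqref{e:scores} and
property~2 give $\Phi(V)=k(\Lambda-h\mu)$.

\emph{Correctness.}
If $k$ patterns sum to $t$, remove their main votes, and insert $u_1,\dots,u_k$
if $h=1$. By \eqref{e:scores}, all non-dummies then have score $\theta$, and $p$
wins. Conversely, by Lemma~\ref{l:tight}, a successful action removes $k$ main
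votes, and its inserted votes agree with the $u_i$ on $R\cup\{p\}$. So $p$ ends
with score $\theta$, and by the same lemma so does each $c\in R$. By
\eqref{e:scores}, the patterns of the removed votes sum to $t$.
\end{proof}

\subsection{Hardness: ``many coefficients''}\label{s:many}

We now turn to vectors that decrease somewhere away from both ends. The number
of distinct values does not matter: Borda and $\lfloor m/2\rfloor$-approval are
handled alike.

\begin{theorem}\label{t:many}
If $f$ is polynomial-time uniform and $\alpha^m_5>\alpha^m_{m-6}$ for all large
$m$, then $f$-CCDV and $f$-bribery are NP-hard.
\end{theorem}

Consider a vector with $\alpha_5>\alpha_{m-6}$. We give weight $1$ to two
candidates $g_1,g_2$, the \emph{guards}, and weight $0$ to all other rivals of
$p$. Thus
\[
\Phi(v)=s_v(g_1)+s_v(g_2)-2s_v(p)\ \le\ \Lambda:=\alpha_1+\alpha_2-2\alpha_m,
\]
and $\Lambda>0$. Having two guards allows us to cancel any vote.

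\begin{lemma}\label{l:cancel}
For every vote $v$ we can compute in polynomial time a list $\overline v$ of
$m-1$ votes, each of potential less than $\Lambda$, such that
$s_v+s_{\overline v}$ is the same for all candidates.
\end{lemma}

\begin{proof}
Call a position \emph{low} if its coefficient is less than $\alpha_2$. The last
seven positions are low. Let $i_1,i_p,i_2$ be the positions of $g_1,p,g_2$ in
$v$. At least four of the other positions are low. Arrange all $m$ positions on a
circle in the following order: two of these low positions, then $i_1,i_p,i_2$,
then the remaining low positions (at least two), then the rest. On this circle,
every low position except possibly $i_p$ has a low neighbor.

Let $\overline v$ consist of the votes obtained from $v$ by moving all candidates
$1,2,\dots,m-1$ steps along the circle. In $v$ and $\overline v$ together, each
candidate takes each position once. In a vote of $\overline v$, the position of
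$p$ is not $i_p$, and the guards occupy its two neighbors. So either $p$ gets at
least $\alpha_2>\alpha_m$ points, or some guard gets less than $\alpha_2$ points.
In both cases the potential is less than $\Lambda$.
\end{proof}

For a list $W$, let $\overline W$ be the concatenation of the lists $\overline v$
for $v\in W$. Up to a constant, $\overline W$ contributes the scores $-s_W$, and
$\overline{\overline W}$ contributes $s_W$.

\begin{proof}[Proof of Theorem~\ref{t:many}]
Given a 3DM instance $M$, let $k=n$ and $m=3n(2n+2)+9$. Since $n$ is large,
$\alpha_5>\alpha_{m-6}$, and so $G=\alpha_5-\alpha_{m-3}$ is positive.

\emph{Positions.}
Cut the positions $6,\dots,m-4$ into $2n+2$ blocks of $3n$ consecutive positions.
In some block $E$, the first coefficient $\alpha^+$ and the last coefficient
$\alpha^-$ differ by an amount $\eta\le G/(2n+2)$. Hence
\[
(\alpha_5-\alpha^+)+(\alpha^--\alpha_{m-3})=G-\eta>2n\eta .
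\]
If the first summand exceeds $n\eta$, call positions $3,4,5$ the \emph{slots}.
Otherwise the second summand exceeds $n\eta$, and the slots are $m-3,m-2,m-1$.

\emph{Votes.}
The candidates are $p$, the guards, the $3n$ elements, three
\emph{placeholders} $x_0,y_0,z_0$, and enough \emph{fillers} to make $m$ in
total. Fix a base vote with the guards in the first two positions, $p$ last, the
elements in $E$, and the placeholders in the slots. For
$e=(x,y,z)\in X\times Y\times Z$, let $v_e$ be the base vote with $x,y,z$
exchanged with $x_0,y_0,z_0$, respectively. Then $\Phi(v_e)=\Lambda$. An element
$c$ that moves to its slot gains a number $\delta_c$ of points that depends only
on $c$. By the choice of the slots, all $\delta_c$ have the same sign, and
$|\delta_c|>n\eta$.

Let $D$ be the list of main votes $v_e$ with $e\in M$. Partition the elements
arbitrarily into $n$ triples from $X\times Y\times Z$, not necessarily in $M$,
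and let $T$ be the list of their votes $v_e$. The vector $s_T$ does not depend on
the partition. Let $u$ be a vote with $p$ first, the placeholders next, the
elements in their base positions, and the guards in the last two positions. Then
$\Phi(u)=\mu$. The list $V$ consists of
\[
D,\qquad\overline D,\qquad\overline{\overline T},\qquad
\text{and $hn$ copies of }\overline u .
\]
So $s_V=\kappa+s_T-hn\,s_u$ for a constant $\kappa$, and
$\Phi(V)=n(\Lambda-h\mu)$. By Lemma~\ref{l:cancel}, the votes outside $D$ have
potential less than $\Lambda$.

\emph{Correctness.}
If $M$ has a perfect matching, remove its $n$ votes and insert $hn$ copies of
$u$. Then every candidate has score $\kappa$, and $p$ wins.

Conversely, by Lemma~\ref{l:tight}, a successful action removes a list $S$ of $n$
main votes and inserts a list $U$ of $hn$ votes. Candidate $c$ ends with score
$\kappa+F(c)$, where
\[
F(c)=s_T(c)-s_S(c)+\sum_{u'\in U}\bigl(s_{u'}(c)-s_u(c)\bigr).
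\]
Since $p$ is last in each $v_e$ and first in $u$, we have $F(p)\le0$. As $p$
wins, $F(c)\le0$ for all $c$.

Let $L$ be the set of candidates that $u$ places behind the block $E$. They are
guards or fillers, so $s_T$ and $s_S$ agree on $L$. The vote $u$ gives $L$ the
least possible total. Since $\sum_{c\in L}F(c)\le0$, so does every $u'\in U$.
Hence no element gets less than $\alpha^-$ points from $u'$. Otherwise this
element would be behind $E$, some member of $L$ would not be, and exchanging the
two would lower the total of $L$.

Consequently, if an element $c$ lies in $n_c$ of the removed triples, then
\[
0\ge F(c)\ge(1-n_c)\delta_c-n\eta .
\]
If the $\delta_c$ are positive, this forces $n_c\ge1$ for all $c$. If they are
negative, it forces $n_c\le1$ for all $c$. The $3n$ numbers $n_c$ sum to $3n$, so
in both cases they all equal $1$, and the removed triples form a perfect
matching.
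\end{proof}

\section{Proof of CCDV and Bribery Dichotomy}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorems~\ref{t:matching} and~\ref{t:dp} cover the listed generators. Let $f$ be
ultimately equivalent to none of them. Both problems are in NP, so it remains to
show hardness.

Inserting a coefficient cannot lower the fifth largest coefficient or raise the
seventh smallest. By purity, $\alpha^m_5$ is therefore nondecreasing and
$\alpha^m_{m-6}$ is nonincreasing for $m\ge12$. If $\alpha^m_5>\alpha^m_{m-6}$
for some $m\ge12$, the same holds for all larger $m$, and Theorem~\ref{t:many}
applies.

Otherwise the two sequences are equal, and hence have a constant value $\gamma$.
At most ten coefficients of $f(m)$ differ from $\gamma$. By purity, the multiset
of these coefficients can only grow with $m$, so it is eventually constant.
Subtracting $\gamma$ and clearing denominators shows that $f$ is ultimately
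equivalent to a sparse generator, and Theorem~\ref{t:few} applies.
\end{proof}

\section{Open Questions}\label{s:open}

Our two reductions share Lemma~\ref{l:tight} but build their setup votes
differently, and we do not know whether one construction can serve all hard
rules. \citet{HS16} also ask for the complexity of manipulation under all pure
scoring rules. Our reductions put all the difficulty into the choice of the
removed votes, so they do not address that question.

\end{document}
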